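\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp equidistribution theorems on CR manifolds]{Sharp equidistribution theorems on strongly pseudoconvex CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the common zeros of $p\le n$ Gaussian random CR functions on a compact embeddable strongly pseudoconvex CR manifold of dimension $2n+1$ equidistribute almost surely. In the presence of a transversal CR $S^1$ action, any finite sets of Fourier components may be used on the regular part. Without an action, any sufficiently long spectral window of a Toeplitz operator may be used. For the ensembles of Hsiao--Shao and of Herrmann--Hsiao--Marinescu--Shen we obtain, on the whole manifold and in every codimension, the optimal speed of convergence. When the frequencies are spread out, we also obtain the exact order of the variance and a central limit theorem.
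\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Zeros of random sections of the $m$-th power of a positive line bundle equidistribute \cite{SZ1}, with speed $\log m/m$ in every codimension \cite{DS}. Their fluctuations are studied in \cite{ST,SZ2,Guo}. Hsiao--Shao \cite[Theorem 1.1]{HS} proved the first equidistribution theorem on CR manifolds. It assumes an $S^1$ action and concerns one function built from particular Fourier components. The zeros are averaged over a thin shell in $X\times\R$ and tested against forms of a special type. Herrmann--Hsiao--Marinescu--Shen \cite[Theorem 1.7, Remark 1.8]{HHMS2} work on $X$ itself, without an action. For one function defined by a smooth spectral cut-off they prove almost sure convergence, and they show that an error larger than $m^{-1/2}$ has probability $O(m^{-1/2})$. Here we treat all codimensions and much more general ensembles, and we find the true speed.

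We first describe the setting. Let $X$ be a compact connected embeddable strongly pseudoconvex CR manifold of dimension $2n+1$, $n\geq1$, with a volume form $dv$. Let $\omega_0$ be a Reeb one form with positive Levi form $\mathcal L_X$, in the conventions of \cite{HS}. Put
\[
\xi:=-\omega_0,\qquad \omega:=\frac{1}{2\pi}d\xi=\frac i\pi\mathcal L_X,
\]
orient $X$ by $\xi\wedge\omega^n$, and define the vector field $T$ by $\xi(T)=1$, $\iota_Td\xi=0$. Let $\Pi$ be the Szeg\H{o} projection. Let $P$ be a formally self-adjoint classical pseudodifferential operator of order one whose principal symbol equals $1$ at $\xi$. The space of $L^2$ CR functions has an orthonormal basis of smooth eigenfunctions $f_j$ of $T_P:=\Pi P\Pi$, with eigenvalues $\lambda_j\to+\infty$. We study
\begin{equation}\label{e-u}
u=\sum_ja_j\zeta_jf_j,\qquad a_j=\chi_m(\lambda_j),
\end{equation}
where the $\zeta_j$ are independent standard complex Gaussians. The parameter $m$ runs through $\N$, or through the multiples of a fixed integer. The weights $\chi_m$ are of one of two types.

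\smallskip
\noindent\textbf{(A)} $T$ generates an effective transversal CR $S^1$ action preserving $dv$, and $P=-iT$. The eigenspaces are then the Fourier components $H^0_{b,\ell}(X)$. Let $\Lambda_m\subset\{0,1,\ldots,m\}$ be \emph{any} set containing $m$. The function $\chi_m$ vanishes off $\Lambda_m$ and takes values in $[\frac12,1]$ on $\Lambda_m$. Put $L_m:=m-\min\Lambda_m$.

\smallskip
\noindent\textbf{(B)} No action is assumed. Fix $\chi:\R\to[0,1]$ of bounded variation, vanishing off $[0,1]$, with $\int\chi>0$. Let $\chi_m(\lambda)=\chi(1+(\lambda-m)/L_m)$, where $L_0\leq L_m\leq m$ and $L_0$ is a large constant. For example, $\chi_m$ may be the indicator function of $[m-L_m,m]$.

\smallskip
Omitting the index $m$, we put $\Delta:=\max\{L_m,\sqrt m\}$ and
\begin{gather*}
N:=\sum_j a_j^2,\qquad B(x):=\sum_j a_j^2|f_j(x)|^2,\qquad \bar\lambda:=\frac1N\sum_j a_j^2\lambda_j,\\
\sigma^2:=\frac1N\sum_j a_j^2(\lambda_j-\bar\lambda)^2,\qquad \varrho:=\frac1N\sum_j\frac{a_j^2}{1+|\lambda_j|}.
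\end{gather*}
We call an open set $W\subset X$ \emph{admissible} if $B\geq cN$ on $W$ for some $c>0$ and all large $m$. Theorem~\ref{t-ens} gives the following. In case (B), $X$ is admissible and $\varrho\asymp1/m$. In case (A), every relatively compact open subset of the set $X_{\rm reg}$ of points with trivial isotropy is admissible. So is $X$ itself if, for instance, $\Lambda_m\subset\alpha\mathbb Z$, where $\alpha$ is the least common multiple of the orders of the isotropy groups.

Fix $1\leq p\leq n$ and let $u_1,\ldots,u_p$ be independent copies of \eqref{e-u}. Almost surely $Z_m:=\{u_1=\cdots=u_p=0\}$ is, in $\{B>0\}$, a submanifold of codimension $2p$, co-oriented by $(u_1,\ldots,u_p)$. Let $[Z_m]$ be its current of integration. Our first main result holds for any joint law of the samples for different $m$.

\begin{theorem}\label{t-main}
In case (A) or (B), let $W$ be admissible and $K\subset W$ compact. There are $s_0=s_0(n)$ and $C>0$ such that almost surely, for all large $m$ and all smooth $(2n+1-2p)$-forms $\psi$ supported in $K$,
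\begin{equation}\label{e-main}
\Bigl|\langle[Z_m],\psi\rangle-\bar\lambda^p\int_X\omega^p\wedge\psi\Bigr|
\leq Cm^p\Bigl(\varrho+\frac\Delta m\sqrt{\frac{\log m}N}\Bigr)\norm\psi_{C^{s_0}}.
\end{equation}
The right-hand side is $o(\bar\lambda^p)$. Hence $\bar\lambda^{-p}[Z_m]\to\omega^p$ almost surely as currents on $W$. In case (A) this convergence holds on $X_{\rm reg}$ for every sequence $\Lambda_m$.
\end{theorem}

Our second main result describes the fluctuations. Put $V:=m^{2p-2}\Delta^2/N$.

\begin{theorem}\label{t-fluct}
In the same situation, let $\psi$ be real and $F_m:=\langle[Z_m],\psi\rangle$.

{\rm(i)} For every $q<\infty$ and all large $m$,
\begin{gather}
\Bigl|\E F_m-\bar\lambda^p\int_X\omega^p\wedge\psi\Bigr|\leq Cm^p\varrho\norm\psi_{C^2},\label{e-mean}\\
(\E|F_m-\E F_m|^q)^{1/q}\leq C_q\sqrt V\norm\psi_{C^1}.\label{e-mom}
\end{gather}

{\rm(ii)} Suppose that $\sigma\geq c\Delta$ for some $c>0$ and that $\int_X\omega^p\wedge\psi\neq0$. Then $\Var F_m\asymp V$, and $(F_m-\E F_m)/\sqrt{\Var F_m}$ converges in law to a standard Gaussian. If the samples for different $m$ are independent, then almost surely
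\begin{equation}\label{e-log}
\limsup_{m\to\infty}\frac{F_m-\E F_m}{\sqrt{2\Var F_m\,\log m}}=1.
\end{equation}
\end{theorem}

\begin{remark}
By (ii), the second term in \eqref{e-main} is optimal whenever $\sigma\geq c\Delta$. The first term cannot be improved in general either (Proposition~\ref{p-bias}). For arbitrary $\Lambda_m$ the function $B$ may vanish on $X_{\rm sing}:=X\setminus X_{\rm reg}$. We claim nothing across $X_{\rm sing}$ where admissibility fails.
\end{remark}

Hsiao--Shao use the spaces $A_m(X)=\bigoplus_{i=0}^{t-1}H^0_{b,k_i\alpha m}(X)$. Here $t$ is the number of isotropy orders and $1=k_0<\cdots<k_{t-1}$ are certain fixed integers. A uniformly distributed unit vector and a standard Gaussian vector have the same zero set in law. So this is case (A), with top frequency $k_{t-1}\alpha m$.

\begin{corollary}\label{c-HS}
Let $Z_m$ be the common zero set of $p\leq n$ independent uniformly distributed unit vectors of $A_m(X)$. Almost surely, on all of $X$ and uniformly for $\norm\psi_{C^{s_0}}\leq1$,
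\[
\frac1{m^p}\langle[Z_m],\psi\rangle=\Bigl(\alpha\frac{\sum_ik_i^{n+1}}{\sum_ik_i^n}\Bigr)^p\int_X\Bigl(\frac i\pi\mathcal L_X\Bigr)^p\wedge\psi+O(r_m),
\]
where
\[
r_m=\sqrt{\frac{\log m}m}\ \ (n=1),\qquad r_m=\frac{\sqrt{\log m}}m\ \ (n=2),\qquad r_m=\frac1m\ \ (n\geq3).
\]
If the action is not free, Theorem~\ref{t-fluct}(ii) applies with $V\asymp m^{2p-n}$. For $n\leq2$, independent samples and any real $\psi$ with non-zero limit, the error is then almost surely not $o(r_m)$.
\end{corollary}

The averaged statement \cite[Theorem 1.1]{HS} is recovered in Remark~\ref{r-HS}. For a non-free action and $n=1$, the speed $\log m/m$ of \cite{DS} is thus false. The variances of $F_m/m$ are not even summable, so second moments alone do not give almost sure convergence.

The next corollary contains the ensembles of \cite{HHMS2} (after rescaling $P$), as well as sharp cut-offs.

\begin{corollary}\label{c-B}
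In case (B) let $L_m=m$ and $c_\chi:=\int s^{n+1}\chi^2ds/\int s^n\chi^2ds$. Almost surely, uniformly for $\norm\psi_{C^{s_0}}\leq1$,
\[
\frac1{m^p}\langle[Z_m],\psi\rangle-c_\chi^p\int_X\omega^p\wedge\psi=
\begin{cases}O(\sqrt{\log m}/m),&n=1,\\ O(1/m),&n\geq2.\end{cases}
\]
Theorem~\ref{t-fluct}(ii) applies with $V\asymp m^{2p-n-1}$. If $X$ bounds a strongly pseudoconvex domain $M\Subset\C^{n+1}$, it applies in particular to the volume of the common zero set in $M$ of the holomorphic extensions of $u_1,\ldots,u_p$.
\end{corollary}

The current $[Z_m]$ records the winding of the functions along $T$, which has larger fluctuations than $\log|u|$; compare \cite{BF} for stationary processes on the line. The general limit theorems of \cite{AGLS} assume non-degenerate jets, which fails for $A_m(X)$. We use instead the Brownian martingale that ends at $[Z_m]$. It is a Mathai--Quillen form \cite{MQ}, and we bound its quadratic variation by polynomial approximation in the manner of Yomdin \cite{Yo}.

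Section 2 fixes notation and recalls the tools. Section 3 contains the estimates for Szeg\H{o} kernel functions. In Section 4 we prove a Gaussian approximation theorem for zero currents on any manifold. The results above are proved in Section 5.

\section{Preliminaries}

\subsection{Standard notations}
Throughout, $m$ is large. Constants in $\lesssim$ and $\asymp$ do not depend on $m$, $\Lambda_m$, $L_m$ or the choice of weights in (A). They may depend on the constant of admissibility. We write $\norm\cdot$ for the norm of $L^2(X)$, $\norm\cdot_q$ for the $L^q$ norm of a random variable ($q\geq1$), and $\langle\lambda\rangle=1+|\lambda|$.

If $\zeta$ is a Gaussian vector with covariance at most the identity and $\Phi$ is locally Lipschitz, then \cite{Pi}
\begin{equation}\label{e-poinc}
\norm{\Phi(\zeta)-\E\Phi(\zeta)}_q\leq C_q\norm{\nabla\Phi(\zeta)}_q.
\end{equation}
For a continuous martingale $\mathcal M$ starting at $0$ we use two results from \cite[Chapters IV and V]{RY}. The Burkholder--Davis--Gundy inequality bounds $\norm{\sup|\mathcal M|}_q$ by $C_q\norm{\langle\mathcal M\rangle_\infty^{1/2}}_q$. The Dambis--Dubins--Schwarz theorem gives $\mathcal M_s=\Gamma(\langle\mathcal M\rangle_s)$, where $\Gamma$ is a Brownian motion on an enlarged filtered space for which each $\langle\mathcal M\rangle_s$ is a stopping time.

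\subsection{CR manifolds}
Let $H=\ker\xi$, and extend its complex structure $J$ by $JT=0$. The letter $Y$ denotes a smooth section of $H$. The flow $\phi_t$ of $T$ preserves $H$. Let $\mathcal D^s$ consist of the sums of products of at most $s$ sections of $H$, with smooth coefficients. Then $T\in\mathcal D^2$ and $[T,\mathcal D^s]\subset\mathcal D^s$.

Cover $X$ by relatively compact parts of finitely many Darboux charts, in which $\xi=d\theta+\sum_{i\leq n}y_idy_{n+i}$ and $T=\partial_\theta$. The fields $Y_i=\partial_{y_i}$ and $Y_{n+i}=\partial_{y_{n+i}}-y_iT$ span $H$. For real parameters $1\ll\Delta\leq m$, the \emph{cell} at $(y^0,\theta^0)$ is the map on $I=[0,1]^{2n+1}$ given by
\[
\kappa(y,\theta)=\Bigl(y^0+\frac y{\sqrt m},\ \theta^0+\frac\theta\Delta-\frac1{\sqrt m}\sum_{i\leq n}y_i^0y_{n+i}\Bigr).
\]
Its Jacobian is $m^{-n}\Delta^{-1}$. The cells at the points of $(m^{-1/2}\mathbb Z)^{2n}\times\Delta^{-1}\mathbb Z$ tile the chart. The map $\kappa$ sends the coordinate fields to $m^{-1/2}Y_i$, $m^{-1/2}Y_{n+i}+m^{-1}y_iT$ and $\Delta^{-1}T$. So, with $u^\kappa:=e^{-im\theta/\Delta}u\circ\kappa$, each derivative of $u^\kappa$ is bounded on $I$ by a finite sum
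\begin{equation}\label{e-cell}
C\sum m^{-s/2}\Delta^{-k}|D(T-im)^ku|\circ\kappa,\qquad D\in\mathcal D^s,
\end{equation}
with the operators $D$ independent of $m$, $\Delta$ and $\kappa$. The Sobolev inequality on $I$ gives
\begin{equation}\label{e-sob}
\norm{u^\kappa}_{C^1(I)}^2\lesssim m^n\Delta\sum m^{-s}\Delta^{-2k}\int_{\kappa(I)}|D(T-im)^ku|^2dv.
\end{equation}

\subsection{The Szeg\H{o} projection}
Since $X$ is embeddable, the Kohn Laplacian $\Box\in\mathcal D^2$ on functions has closed range. Let $G$ be its partial inverse, so that $G\Box=\Box G=1-\Pi$ and $G\Pi=\Pi G=0$. We recall three classical results.

\begin{theorem}\label{t-known}
{\rm(i) (\cite{BS}; see \cite[Section 1]{HHMS1})} The kernel of $\Pi$ is smooth off the diagonal. Near the diagonal it equals $\int_0^\infty e^{is\varphi(x,y)}a(x,y,s)ds$ modulo a smooth function. Here ${\rm Im\,}\varphi\geq0$, $\varphi(x,x)=0$, $d_x\varphi(x,x)=\xi(x)$, and $a$ is a classical symbol of order $n$ with leading coefficient $a_0(x,x)>0$.

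{\rm(ii) (\cite[Section 2]{BG})} The Toeplitz operators $\Pi Q\Pi$, with $Q$ classical, form a filtered algebra, and those of order $0$ are bounded on all Sobolev spaces $H^s$. The principal symbol of $Q$ at $\xi$ is multiplicative, and if it vanishes the order drops by one. Moreover, $\norm u_{H^s}\lesssim\norm{\langle T_P\rangle^su}$ for smooth CR functions $u$ and $s\geq0$.

{\rm(iii) (\cite[Theorem 24.20, Corollary 25.67]{BGr}, \cite[Section 5.5]{Po})} $\Pi$ and $G$ are Heisenberg pseudodifferential operators of orders $0$ and $-2$. Elements of $\mathcal D^s$ have order $s$, orders add under composition, and operators of order $\leq0$ are bounded on the Folland--Stein spaces $\{u;\,\mathcal D^su\subset L^2\}$.
\end{theorem}

\section{Uniform estimates of Szeg\H{o} kernel functions}

We begin with a Bernstein inequality.

\begin{lemma}\label{l-bern}
Let $1\leq\Delta\leq m$ be real, and let $u$ be a combination of the $f_j$ with $|\lambda_j-m|\leq\Delta$. For $D\in\mathcal D^s$ and $k\geq0$,
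\[
\norm{D(T-im)^ku}\lesssim m^{s/2}\Delta^k\norm u.
\]
\end{lemma}

\begin{proof}
First let $w$ be any smooth CR function. Using a partition of unity, reorder $D^*D$ so that fields of type $(1,0)$ stand on the left and fields of type $(0,1)$ on the right. The latter kill $w$. In $(D^*Dw\,|\,w)$ the former can be removed by integration by parts. By induction on the number of factors, $(D^*Dw\,|\,w)=\sum_{r\leq s}(c_rT^rw\,|\,w)$ with smooth $c_r$. Hence
\begin{equation}\label{e-cr}
\norm{Dw}\lesssim\norm w_{H^{s/2}}.
\end{equation}

Write $A'=[T,A]$. From $\Box\Pi=\Pi\Box=\Pi G=0$, $\Pi^2=\Pi$ and $\Box G=1-\Pi$ we get
\[
\Pi'=-G\Box'\Pi-\Pi\Box'G,\qquad G'=-G\Box'G-G\Pi'-\Pi'G.
\]
Let $\mathcal A$ be the algebra spanned by those products of $\Pi$, $G$ and elements of $\mathcal D^2$ whose total order is $\leq0$. By these formulas, $\mathcal A'\subset\mathcal A$.

Define $E_0=\Pi$ and $E_{r+1}=TE_r-iE_rT_P$. Then $E_1=\Pi'\Pi+Q_0$, where $Q_0=\Pi(T-iP)\Pi$ is a Toeplitz operator of order $0$. For $A\in\mathcal A$ and a Toeplitz operator $Q$ of order $0$,
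\[
TAQ-iAQT_P=(A'+A\Pi')Q+A(Q_0Q+i[T_P,Q]).
\]
So each $E_r$ is a finite sum of such products $AQ$. By Theorem~\ref{t-known} and \eqref{e-cr}, $\norm{DE_rw}\lesssim\norm w_{H^{s/2}}$. The lemma now follows from Theorem~\ref{t-known}(ii) and
\[
(T-im)^ku=\sum_{r=0}^k\binom krE_r(iT_P-im)^{k-r}u.\qedhere
\]
\end{proof}

\begin{corollary}\label{c-band}
For $D\in\mathcal D^s$ and $k\geq0$, uniformly in $x\in X$ and $\lambda\in\R$,
\[
\sum_{|\lambda_j-\lambda|\leq1}|D(T-i\lambda)^kf_j(x)|^2\lesssim\langle\lambda\rangle^{n+s}.
\]
\end{corollary}

\begin{proof}
We may assume that $\lambda$ is large. Let $u$ be a combination of these $f_j$. Apply \eqref{e-sob} to $D(T-i\lambda)^ku$ on the cell at $x$, with $m=\lambda$ and $\Delta$ a large constant. Since $[T,\mathcal D^s]\subset\mathcal D^s$, Lemma~\ref{l-bern} gives $|D(T-i\lambda)^ku(x)|^2\lesssim\lambda^{n+s}\norm u^2$. Now take the supremum over $u$.
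\end{proof}

Next we prove a pointwise form of the Weyl law of \cite[Theorem 13.1]{BG}. The argument is a variant of the Fourier method of \cite{Ho}, with the flow of $T$ in place of the wave group.

\begin{theorem}\label{t-weyl}
There is a smooth function $b>0$ on $X$ such that, for $r=0,1$ and $\lambda\geq0$,
\[
Y^r\sum_{\lambda_j<\lambda}|f_j|^2=(Y^rb)\lambda^{n+1}+O(\langle\lambda\rangle^{n+r/2}).
\]
\end{theorem}

\begin{proof}
Take $\vartheta\in C_0^\infty(\R)$ with small support and $\vartheta(0)=1$. For $l\in\mathbb Z$ put $I_l=[\lambda+l,\lambda+l+1)$ and
\[
K_l(\mu,x)=\frac1{2\pi}\int e^{-i\mu t}\vartheta(t)\sum_{\lambda_j\in I_l}f_j(\phi_tx)\ol{f_j(x)}\,dt.
\]
Then $\int_\R K_l\,d\mu=\sum_{\lambda_j\in I_l}|f_j|^2$. Since $\phi_t$ preserves $H$, integration by parts and Corollary~\ref{c-band} give
\[
|Y^rK_l|\lesssim\langle\lambda+l\rangle^{n+r/2}\langle\mu-\lambda-l\rangle^{-k}\quad\text{for every }k.
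\]
Put $K=\sum_lK_l$. It follows that
\[
\sum_{\lambda_j<\lambda}|f_j|^2-\int_{-\infty}^\lambda K\,d\mu=\sum_{l<0}\int_\lambda^\infty K_l\,d\mu-\sum_{l\geq0}\int_{-\infty}^\lambda K_l\,d\mu,
\]
and that $Y^r$ of the right-hand side is $O(\langle\lambda\rangle^{n+r/2})$.

Now $K(\mu,\cdot)$ is the restriction to the diagonal of the continuous kernel of $\frac1{2\pi}\int e^{-i\mu t}\vartheta(t)\phi_t^*\Pi\,dt$. By Theorem~\ref{t-known}(i), up to a rapidly decreasing term it equals
\[
\frac1{2\pi}\int\!\!\int_0^\infty e^{i(s\varphi(\phi_tx,x)-\mu t)}\vartheta(t)a(\phi_tx,x,s)\,ds\,dt,\qquad\varphi(\phi_tx,x)=t+O(t^2).
\]
For $\mu<0$ there is no critical point, so $K$ decreases rapidly as $\mu\to-\infty$. For $\mu>0$ the only critical point is $(t,s)=(0,\mu)$. It is non-degenerate, with critical value $0$. Stationary phase gives $K=a_0(x,x)\mu^n+O(\mu^{n-1})$ in $C^\infty(X)$ as $\mu\to+\infty$. The theorem follows with $b=a_0(x,x)/(n+1)$.
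\end{proof}

In case (A), let $S_\ell$ be the Szeg\H{o} kernel function of $H^0_{b,\ell}(X)$ and $d_\ell=\dim H^0_{b,\ell}(X)$. We recall the results of Herrmann--Hsiao--Li \cite{HHL}, as stated in \cite[Theorem 3.1, Corollary 3.2]{HS}. For $\ell\geq1$ we have $S_\ell\lesssim\ell^n$. For each $x$, $S_{\alpha\ell}(x)>0$ when $\ell$ is large. On $X_{\rm reg}$,
\begin{equation}\label{e-hhl}
|\nabla^r(S_\ell-b_0\ell^n)|\lesssim\ell^{n-1}+\ell^{n+r/2}e^{-c\ell d(x,X_{\rm sing})^2}\qquad(r\geq0),
\end{equation}
where $b_0>0$ is smooth on $X$. Moreover, $\sum_iS_{k_i\alpha\ell}\gtrsim\ell^n$ on $X$ for large $\ell$, by \cite[Theorem 3.5]{HS}.

\begin{lemma}\label{l-alpha}
For large $\ell$ we have $S_{\alpha\ell}\gtrsim\ell^n$ on $X$.
\end{lemma}

\begin{proof}
Fix $x$. For some $i$ there is a unit vector $f\in H^0_{b,k_i\alpha\ell}(X)$ with $|f(x)|^2\gtrsim\ell^n\gtrsim\sup|f|^2$. With $k=\prod_ik_i$, the function $f^{k/k_i}$ shows that $S_{k\alpha\ell}(x)\gtrsim\ell^n$.

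Near each point, $S_{\alpha\ell}>0$ for two consecutive values of $\ell$. Taking products and using compactness, we get $S_{\alpha\ell}>0$ on $X$ for all $\ell\geq\ell_0$. Write a large multiple of $\alpha$ as $k\alpha\ell+\alpha\ell'$ with $\ell_0\leq\ell'<\ell_0+k$, and multiply the two extremal functions at $x$.
\end{proof}

The main result of this section lists what we need about the ensembles. Put $g_1(\lambda)=\lambda-\bar\lambda$, $g_2=g_1^2-\sigma^2$ and $B_k=\sum_ja_j^2g_k(\lambda_j)|f_j|^2$. Note that $\int_XB_k\,dv=0$ and $\varrho\geq1/(1+m)$.

\begin{theorem}\label{t-ens}
In cases (A) and (B) the following hold.

{\rm(a)} $N\gtrsim m^n$, and $\sum_{a_j\neq0}|D(T-i\lambda_j)^kf_j|^2\lesssim m^sN$ for $D\in\mathcal D^s$, $k\geq0$. In particular $\#\{j;\,a_j\neq0\}\lesssim N$.

{\rm(b)} $\norm{Y^rB_k}_{L^1(X)}\lesssim m^{1+r/2}\varrho\,\Delta^{k-1}N$ for $r=0,1$ and $k=1,2$.

{\rm(c)} $\varrho\lesssim m^{-n/(n+1)}$ and $\bar\lambda\gtrsim m^{(n+1)/(n+2)}$.

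{\rm(d)} In case (B), $X$ is admissible, $N\asymp L_mm^n$, $\varrho\asymp1/m$ and $\sigma\asymp L_m$.

{\rm(e)} In case (A), every open $W\Subset X_{\rm reg}$ is admissible. If $\sum_{\ell\in\Lambda_m\cap\alpha\mathbb Z}d_\ell\gtrsim N$, then $X$ is admissible.
\end{theorem}

\begin{proof}
\emph{Case (A).} The set $X_{\rm sing}$ is a finite union of fixed point sets, which are closed submanifolds of codimension at least two. So the exponential in \eqref{e-hhl} has integral $O(1/\ell)$. Hence $d_\ell=\ell^n\int b_0dv+O(\ell^{n-1})$, and with $\tilde b=b_0/\int b_0dv$,
\[
\norm{Y^r(S_\ell-d_\ell\tilde b)}_{L^1}\lesssim d_\ell\langle\ell\rangle^{r/2-1}\qquad(\ell\geq0).
\]
Since $B_k=\sum_\ell\chi_m(\ell)^2g_k(\ell)(S_\ell-d_\ell\tilde b)$ and $|g_k|\leq\Delta^k\leq m\Delta^{k-1}$ on $\Lambda_m$, we get (b). Part (a) follows from Corollary~\ref{c-band}, because $m\in\Lambda_m$ and $d_\ell\asymp\langle\ell\rangle^n$ whenever $d_\ell\neq0$. Part (e) follows from \eqref{e-hhl} and Lemma~\ref{l-alpha}, because bounded $\ell$ contribute only $O(1)$ to $N$.

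Splitting the sum that defines $\varrho$ at $\ell=N^{1/(n+1)}$ gives $\varrho\lesssim N^{-1/(n+1)}$. By Jensen's inequality, $1+\bar\lambda\geq1/\varrho\gtrsim N^{1/(n+1)}$. Also $\bar\lambda\gtrsim md_m/N$. Thus $\bar\lambda^{n+2}\gtrsim m^{n+1}$, and (c) follows.

\emph{Case (B).} Let $g$ vanish off $[0,m]$ and have total variation $|g|_{BV}$. Writing $g$ as a superposition of indicator functions of intervals, we get from Theorem~\ref{t-weyl}
\begin{equation}\label{e-bv}
Y^r\sum_jg(\lambda_j)|f_j|^2=(Y^rb)\int g\,d(\lambda^{n+1})+O(m^{n+r/2}|g|_{BV}).
\end{equation}
Note that $m-L_m+sL_m\geq sm$ for $s\in[0,1]$. If $L_0$ is large, the choices $g=\chi_m^2$ and $g=\chi_m^2g_1^2$ therefore give $B\asymp N\asymp L_mm^n$ and $\sigma\asymp L_m$. Corollary~\ref{c-band} then gives (a) and $\varrho\lesssim1/m$, hence $\bar\lambda\gtrsim m$.

For $g=\chi_m^2g_k$ we have $|g|_{BV}\lesssim L_m^k$. Integrating \eqref{e-bv} over $X$ shows that $\int g\,d(\lambda^{n+1})=O(m^nL_m^k)$. So $|Y^rB_k|\lesssim m^{n+r/2}L_m^k$, which implies (b).
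\end{proof}

\section{Gaussian approximation of zero currents}

In this section $W$ is any oriented manifold of dimension $d>2p$, $I=[0,1]^d$, and $\psi$ is a real smooth $(d-2p)$-form with compact support. Let $e=(e_j)$ be a smooth map from $W$ to the unit sphere of some $\C^{N'}$, and write $h\cdot e=\sum h_je_j$. Put
\[
\beta={\rm Im}\sum_j\ol{e_j}\,de_j,\qquad d_\beta=d-i\beta,\qquad\Omega=\frac{d\beta}{2\pi}=\frac i{2\pi}\sum_jd_\beta e_j\wedge\ol{d_\beta e_j}.
\]
For $\zeta=(\zeta^1,\ldots,\zeta^p)\in(\C^{N'})^p$ let $U_a=\zeta^a\cdot e$ and $U=(U_1,\ldots,U_p)$. By Sard's theorem, $F(\zeta):=\langle[U=0],\psi\rangle$ is defined for almost every $\zeta$. For $t>0$ put
\begin{gather*}
\tau_t(U_a)=e^{-|U_a|^2/t}\Bigl(\Omega+\frac i{2\pi t}d_\beta U_a\wedge\ol{d_\beta U_a}\Bigr),\\
\Phi_t(\zeta)=\int_W\tau_t(U_1)\wedge\cdots\wedge\tau_t(U_p)\wedge\psi.
\end{gather*}

We recall the Kac--Rice formula (\cite[Chapter 6]{AW}; see \cite{Ni} for currents). The expected zero current of a smooth Gaussian map $U$ with non-degenerate values is the density of $U(x)$ at $0$, times the expectation of $\bigwedge_a\frac i2dU_a\wedge d\ol{U_a}$ given $U(x)=0$. On $\{U=0\}$ we may replace $d$ by $d_\beta$. Since $d_\beta e\perp e$, the Gaussian vectors $U(x)$ and $d_\beta U(x)$ are independent. For a standard Gaussian $\zeta'$, the variable $F(\zeta')$ is therefore integrable, and
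\begin{equation}\label{e-kr}
\E F(\zeta+\sqrt t\,\zeta')=\Phi_t(\zeta),\qquad\E F(\zeta')=\int_W\Omega^p\wedge\psi.
\end{equation}

Let $\mathcal K$ be a finite family of embeddings $\kappa:I\to W$ whose images cover ${\rm supp\,}\psi$. Write $\avg$ for the average over $\mathcal K$. For each $\kappa$, let $e^\kappa$ be $e\circ\kappa$ multiplied by some smooth function of modulus one.

\begin{theorem}\label{t-gauss}
Let $R\geq R_0(p)$ and $w>0$. Suppose that $\#\mathcal K\leq R^3$ and that, for all $\kappa$, all $k\geq1$ and all $h$,
\begin{equation}\label{e-hyp}
\norm{e^\kappa}_{C^k(I)}\leq C_k,\qquad\avg\norm{h\cdot e^\kappa}_{C^1(I)}^2\leq\frac{C_0|h|^2}R,\qquad|\kappa^*d\psi|\leq\frac w{\#\mathcal K}.
\end{equation}
Put $v=w^2/R$ and $F=F(\zeta)$, with $\zeta$ standard Gaussian. Then $\norm{F-\E F}_q\lesssim\sqrt v$ for all $q<\infty$. Moreover, $F$ can be coupled with a standard real Gaussian $\mathcal G$ so that, for all $q<\infty$,
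\[
\bigl\Vert F-\E F-\sqrt{\Var F}\,\mathcal G\bigr\Vert_q\lesssim\sqrt v\,R^{-c}.
\]
Here $c>0$ depends only on $p$, and the implied constants only on $d,p,q$ and the $C_k$.
\end{theorem}

We first prove a deterministic estimate. For smooth $U:I\to\R^{2p}$ and $0<t,\delta\leq1$ put
\begin{gather*}
\mu(t,U)=\sum_{r=0}^{2p-1}t^{-r/2}\int_Ie^{-|U|^2/2t}|{\textstyle\bigwedge^r}dU|\,dy,\\
\nu(\delta,U)=\delta^{1-2p}\int_I(1+|U|/\delta)^{-2p-1}dy.
\end{gather*}
Here $|\bigwedge^rdU|$ is the sum of the absolute values of the $r\times r$ minors of $dU$, and equals $1$ if $r=0$.

\begin{lemma}\label{l-yom}
For $0<\varepsilon\leq\frac12$ there are $k$ and $C$ such that, with $A=1+\norm U_{C^k}$,
\[
\mu(t,U)\leq CA^{2p}\nu(\delta,U)\quad\text{whenever }\sqrt t\leq\delta\leq t^\varepsilon.
\]
In particular $\mu(t,U)\leq CA^{2p}t^{-2p\varepsilon}$.
\end{lemma}

\begin{proof}
Divide $I$ into equal cubes $I'$ of side $\delta'\in[\delta/2A,\delta/A]$. On $I'$ let $\tilde U$ be a Taylor polynomial of $U$ of degree $k-1$. If $k$ is large,
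\[
\norm{U-\tilde U}_{C^1(I')}\lesssim A(t^\varepsilon/A)^{k-1}\leq A^{-2p}t^p.
\]
Hence $|\bigwedge^rdU|\leq|\bigwedge^rd\tilde U|+Ct^{r/2}$ and $e^{-|U|^2/4t}\lesssim e^{-|\tilde U|^2/8t}$ on $I'$.

When the other $d-r$ variables are frozen, a minor of $d\tilde U$ is the Jacobian of a polynomial map $\R^r\to\R^r$. By B\'ezout's theorem, each point has at most $k^r$ non-degenerate preimages under this map. The area formula gives
\[
t^{-r/2}\int_{I'}e^{-|U|^2/4t}|{\textstyle\bigwedge^r}dU|\,dy\lesssim(\delta')^{d-r}\leq(\delta')^{1-2p}{\rm vol}(I').
\]
Finally, $U$ oscillates by $O(\delta)$ on $I'$ and $t\leq\delta^2$. So the remaining factor satisfies $\sup_{I'}e^{-|U|^2/4t}\lesssim\inf_{I'}(1+|U|/\delta)^{-2p-1}$. Sum over $I'$ and $r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t-gauss}]
Let $\zeta(s)$, $0\leq s\leq1$, be a Brownian motion such that $\zeta(1)$ is a standard complex Gaussian, and take $F=F(\zeta(1))$. By \eqref{e-kr}, $\Phi_{1-s}(\zeta(s))$ is the martingale of conditional expectations of $F$. It runs from $\E F$ to $F$. By It\^o's formula its total quadratic variation is
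\[
\Theta=\frac12\int_0^1|\nabla\Phi_t|^2dt.
\]
Here and below, quantities indexed by $t$ are evaluated at $\zeta(1-t)$.

\emph{Step 1. The gradient.} Vary $\zeta^a$ in the direction $h^a$ and put $\dot U_a=h^a\cdot e$. Using $d_\beta d_\beta U_a=-2\pi i\,\Omega U_a$, one checks by expanding both sides that
\[
\partial_h\tau_t(U_a)=d\eta_a,\qquad\eta_a=\frac i{2\pi t}e^{-|U_a|^2/t}\bigl(\dot U_a\,\ol{d_\beta U_a}-\ol{\dot U_a}\,d_\beta U_a\bigr).
\]
As $\tau_t(0)=\Omega$ is closed, every $\tau_t(U_a)$ is closed. Stokes' theorem gives
\begin{equation}\label{e-der}
\partial_h\Phi_t=\sum_a\int_W\eta_a\wedge\bigwedge_{a'\neq a}\tau_t(U_{a'})\wedge d\psi.
\end{equation}
These forms do not change when $e$ is multiplied by a function of modulus one. So on $\kappa(I)$ we may compute with $e^\kappa$ and $U^\kappa=\zeta\cdot e^\kappa$. Then $\beta$ and $\Omega$ are bounded on $I$. Expand $d_\beta=d-i\beta$ and absorb the powers of $|U^\kappa|/\sqrt t$ in the exponential. With $\mu_\kappa(t)=\mu(t,U^\kappa)$ we find
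\[
|\partial_h\Phi_t|\lesssim wt^{-1/2}\avg\bigl(\mu_\kappa(t)\sup_I|h\cdot e^\kappa|\bigr).
\]
By the Cauchy--Schwarz inequality and \eqref{e-hyp},
\begin{equation}\label{e-grad}
|\nabla\Phi_t|^2\lesssim\frac vt\avg\mu_\kappa(t)^2.
\end{equation}

\emph{Step 2. Moments.} By \eqref{e-hyp} and the Sobolev inequality, all moments of $A_\kappa=1+\norm{U^\kappa}_{C^k}$ are bounded, for each $k$. For $t\leq\frac12$, the vector $U^\kappa(y)$ has bounded density and is independent of $d_\beta U^\kappa(y)$. Hence $\E\mu_\kappa(t)\lesssim t^pt^{-(2p-1)/2}=\sqrt t$. This bound is trivial for $t\geq\frac12$. Lemma~\ref{l-yom} with $\varepsilon=1/(16pq)$ now gives
\begin{equation}\label{e-mu}
\E\mu_\kappa(t)^q\leq(\E\mu_\kappa(t))^{1/2}(\E\mu_\kappa(t)^{2q-1})^{1/2}\lesssim t^{1/8}.
\end{equation}
By \eqref{e-grad} and Minkowski's inequality,
\begin{equation}\label{e-gradq}
\bigl\Vert|\nabla\Phi_t|^2\bigr\Vert_q\lesssim v\,t^{-1+1/(8q)}.
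\end{equation}
Thus $\norm\Theta_q\lesssim v$. The Burkholder--Davis--Gundy inequality gives the first assertion, and $\E\Theta=\Var F$.

\emph{Step 3. Concentration of $\Theta$.} Put $\delta=R^{-1/(8p+12)}$, and take $R_0$ so large that $\delta^2\leq\frac12$. We claim that
\begin{equation}\label{e-theta}
\norm{\Theta-\E\Theta}_q\lesssim v\delta^{1/3}.
\end{equation}
We split the integral defining $\Theta$ into three ranges. The range $t\leq\delta^{8q}$ contributes $O(v\delta)$ by \eqref{e-gradq}.

Let $\delta^{8q}\leq t\leq\delta^2$, and put $\bar\nu=\avg\nu(\delta,U^\kappa)$. Since $U^\kappa(y)$ has bounded density, $\E\bar\nu\lesssim\delta$. By \eqref{e-hyp}, $\bar\nu$ is Lipschitz in $\zeta$ with constant $\lesssim\delta^{-2p}R^{-1/2}\leq\delta$. So \eqref{e-poinc} gives $\norm{\bar\nu}_q\lesssim\delta$. By Lemma~\ref{l-yom} with $\varepsilon=1/(8q)$,
\[
\avg\mu_\kappa(t)^2\lesssim\bigl(\avg A_\kappa^{2p}\mu_\kappa(t)^3\bigr)^{1/2}\,\bar\nu^{1/2}.
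\]
This has $L^q$ norm $O(\delta^{1/2})$, by \eqref{e-mu} and H\"older's inequality. By \eqref{e-grad}, this range contributes $O(v\delta^{1/2}|\log\delta|)$.

For $t\geq\delta^2$ we use the Hessian, as in second order Poincar\'e inequalities \cite{Ch}. Differentiating \eqref{e-der} gives
\[
|\partial_{h'}\partial_h\Phi_t|\lesssim w\,\delta^{-2p-1}\avg\bigl(A_\kappa^{2p}\norm{h\cdot e^\kappa}_{C^1}\norm{h'\cdot e^\kappa}_{C^1}\bigr).
\]
So the Hessian has operator norm $\lesssim\sqrt v\,\delta^{-2p-1}R^{-1/2}\max_\kappa A_\kappa^{2p}$. Bounding a high power of the maximum by the sum, we get $\norm{\max_\kappa A_\kappa^{2p}}_{2q}\lesssim(\#\mathcal K)^{1/12}\leq R^{1/4}$. Also $\norm{\nabla\Phi_t}_{2q}\lesssim\sqrt v/\delta$ by \eqref{e-gradq}. Therefore \eqref{e-poinc} gives
\[
\bigl\Vert|\nabla\Phi_t|^2-\E|\nabla\Phi_t|^2\bigr\Vert_q\lesssim v\,\delta^{-2p-2}R^{-1/4}=v\delta.
\]
This proves \eqref{e-theta}.

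\emph{Step 4. The coupling.} Write $F-\E F=\Gamma(\Theta)$ by the Dambis--Dubins--Schwarz theorem, and $\Gamma(\E\Theta)=\sqrt{\Var F}\,\mathcal G$. The difference is $\int(1_{s\leq\Theta}-1_{s\leq\E\Theta})d\Gamma(s)$, whose quadratic variation is $|\Theta-\E\Theta|$. By \eqref{e-theta}, its $L^q$ norm is $O(\sqrt v\,\delta^{1/6})$.
\end{proof}

\section{Equidistribution on CR manifolds}

Let $W\subset X$ be admissible and $K\subset W$ compact. We may assume that $K$ has interior points. We use Section 4 with $\mathbf f=(a_jf_j)_{a_j\neq0}$ and $e=\mathbf f/\sqrt B$, so that $F=F_m$.

Let $\mathcal K$ consist of the cells of the tilings in Section 2.2 that meet $K$. Since $\Delta\geq\sqrt m$, we have $|d\kappa|\lesssim m^{-1/2}$. So the cells lie in $W$, $\#\mathcal K\asymp m^n\Delta$, and $|\kappa^*d\psi|\lesssim m^{p-n-1}\norm\psi_{C^1}$. In particular $\#\mathcal K\leq N^3$.

By \eqref{e-cell} and Theorem~\ref{t-ens}(a), every derivative of $\mathbf f^\kappa$ is $O(\sqrt N)$, because $|\lambda_j-m|\leq\Delta$. Also $|\mathbf f^\kappa|^2\gtrsim N$. Thus $e^\kappa=\mathbf f^\kappa/|\mathbf f^\kappa|$ has bounded derivatives. The function $u=h\cdot\mathbf f$ satisfies $\norm u\leq|h|$, and the cells have bounded overlap. So \eqref{e-sob} and Lemma~\ref{l-bern} give
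\[
\sum_\kappa\norm{h\cdot e^\kappa}_{C^1}^2\lesssim\frac1N\sum_\kappa\norm{u^\kappa}_{C^1}^2\lesssim\frac{m^n\Delta}N|h|^2.
\]
Hence Theorem~\ref{t-gauss} applies with $R=N$ and $w=Cm^{p-1}\Delta\norm\psi_{C^1}$. We obtain \eqref{e-mom}, and also
\begin{equation}\label{e-coup}
\bigl\Vert F_m-\E F_m-\sqrt{\Var F_m}\,\mathcal G\bigr\Vert_q\lesssim\sqrt V\,m^{-c}\norm\psi_{C^1}\quad\text{for all }q<\infty,
\end{equation}
with $c>0$ independent of $q$.

We turn to the mean. Put $d^cg=-dg\circ J$ and $B'=\sum_ja_j^2\ol{f_j}(T-i\lambda_j)f_j$. Since $\mathbf f$ is CR, $(JY)\mathbf f=iY\mathbf f$. Hence on $W$
\begin{equation}\label{e-beta}
\beta=(\bar\lambda+\gamma)\xi+d^cg,\qquad\gamma=\frac{B_1+{\rm Im\,}B'}B,\qquad g=\frac12\log\frac BN.
\end{equation}
By Theorem~\ref{t-ens}(a), $|Y^rB|+|Y^rB'|\lesssim m^{r/2}N$ for $r=0,1$. Also $TB=2\,{\rm Re\,}B'$. With Theorem~\ref{t-ens}(b) this gives
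\begin{equation}\label{e-small}
\norm\gamma_{L^1(W)}\lesssim m\varrho,\qquad|g|\lesssim1,\qquad|Yg|\lesssim\sqrt m,
\end{equation}
as well as $\norm{Y\gamma}_{L^1(W)}\lesssim m^{3/2}\varrho$ and $|YTg|\lesssim\sqrt m$. On $H$, Cartan's formula gives $\iota_Td\beta=-d\gamma+d^c(Tg)-dg\circ{\rm Lie}_TJ$, and ${\rm Lie}_TJ$ takes values in $H$. Moreover $d_\beta e|_H$ is complex linear and $O(\sqrt m)$. Therefore
\begin{equation}\label{e-dbeta}
\norm{\iota_Td\beta}_{L^1(W)}\lesssim m^{3/2}\varrho,\qquad d\beta|_H\text{ is $J$-invariant and }O(m).
\end{equation}

\begin{lemma}\label{l-mean}
Let $\eta=\tilde\gamma\xi+d^c\tilde g$, where $\tilde\gamma,\tilde g$ are smooth functions satisfying the bounds \eqref{e-small}. Let $\Xi=(d\beta)^k\wedge(\bar\lambda d\xi)^{p-1-k}$ with $0\leq k<p$. Then
\[
\Bigl|\int_W\eta\wedge\Xi\wedge d\psi\Bigr|\lesssim m^p\varrho\norm\psi_{C^2}.
\]
\end{lemma}

\begin{proof}
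Let $\norm\psi_{C^2}=1$. By \eqref{e-dbeta}, $\Xi|_H$ is $J$-invariant and $O(m^{p-1})$, and $\norm{\iota_T\Xi}_{L^1}\lesssim m^{p-1/2}\varrho$. In particular $\norm\Xi_{L^1}\lesssim m^p\varrho$. The term containing $\tilde\gamma\xi$ involves only $\Xi|_H$, so it is $O(m^p\varrho)$. For degree reasons,
\[
d^c\tilde g\wedge\Xi\wedge d\psi=-\xi\wedge d^c\tilde g\wedge\iota_T\Xi\wedge d\psi-\xi\wedge d^c\tilde g\wedge\Xi\wedge\iota_Td\psi.
\]
The first term has integral $O(\sqrt m\cdot m^{p-1/2}\varrho)$. Since $J$ acts trivially on forms of top degree on $H$, the second term equals $-\xi\wedge d\tilde g\wedge\Xi\wedge J^*\iota_Td\psi$. As $\Xi$ is closed, its integral is
\[
\pm\int_W\tilde g\,\Xi\wedge d(\xi\wedge J^*\iota_Td\psi)=O(m^p\varrho).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t-fluct}]
(i) We have already proved \eqref{e-mom}. By \eqref{e-kr} and Stokes' theorem,
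\begin{equation}\label{e-tele}
\begin{split}
&(2\pi)^p\Bigl(\E F_m-\bar\lambda^p\int\omega^p\wedge\psi\Bigr)\\
&\qquad=\sum_{k<p}\int(\beta-\bar\lambda\xi)\wedge(d\beta)^k\wedge(\bar\lambda d\xi)^{p-1-k}\wedge d\psi.
\end{split}
\end{equation}
So \eqref{e-mean} follows from \eqref{e-beta} and Lemma~\ref{l-mean}.

(ii) We bound the variance from below by the Cram\'er--Rao argument. For $a_j\neq0$ put $h_j=(\lambda_j-\bar\lambda)/\Delta\in[-1,1]$. Give the $j$-th coefficient $\zeta^1_j$ of $u_1$ the variance $1+sh_j$, and let $\beta_s$ be the form $\beta$ for the weights $a_j\sqrt{1+sh_j}$. By the Kac--Rice formula, the mean of $F_m$ becomes $(2\pi)^{-p}\int\beta_s\wedge(d\beta)^{p-1}\wedge d\psi$. Differentiating the Gaussian density at $s=0$, we get
\[
(2\pi)^p\,\E(F_m\mathcal Q)=\int\dot\beta\wedge(d\beta)^{p-1}\wedge d\psi,\qquad\mathcal Q=\sum_{a_j\neq0}h_j(|\zeta^1_j|^2-1).
\]
Here $\dot\beta=\dot\beta(T)\xi+d^c\dot g$ with $\dot g=B_1/(2\Delta B)$, and
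\[
\dot\beta(T)=\frac1B\sum_ja_j^2h_j\bigl({\rm Im}(\ol{f_j}Tf_j)-(\bar\lambda+\gamma)|f_j|^2\bigr)=\frac{\sigma^2}\Delta+\frac{B_2}{\Delta B}+O(1+|\gamma|).
\]
By Theorem~\ref{t-ens}(a) and (b), Lemma~\ref{l-mean} applies to $\eta=\dot\beta-\sigma^2\Delta^{-1}\xi$. Therefore
\begin{align*}
(2\pi)^p\,\E(F_m\mathcal Q)&=\frac{\sigma^2}\Delta\int(d\beta)^{p-1}\wedge d\xi\wedge\psi+O(m^p\varrho)\\
&=\frac{\sigma^2}\Delta\bar\lambda^{p-1}\int(d\xi)^p\wedge\psi+O(m^p\varrho).
\end{align*}
If $p>1$, the last step uses $\sigma^2/\Delta\leq m$ and \eqref{e-mean} for $p-1$ and the form $d\xi\wedge\psi$.

If $\Delta\leq m/2$, then $\bar\lambda\geq m/2$ and $m\varrho\lesssim1$. If $\Delta>m/2$, then $\bar\lambda\geq\sigma^2/m\gtrsim m$, and $\varrho\to0$ by Theorem~\ref{t-ens}(c). In both cases $\bar\lambda\asymp m$ and $m\varrho=o(\Delta)$. So $|\E(F_m\mathcal Q)|\gtrsim\Delta m^{p-1}$. Since $\E\mathcal Q=0$ and $\E\mathcal Q^2=\sum h_j^2\lesssim N$, the Cauchy--Schwarz inequality gives $\Var F_m\gtrsim V$.

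The central limit theorem now follows from \eqref{e-coup}. Taking $q$ large, we see that the error in \eqref{e-coup} exceeds $\sqrt{\Var F_m}$ with probability $O(m^{-2})$. Hence the series
\[
\sum_m\mathbb P\bigl(F_m-\E F_m>a\sqrt{2\Var F_m\log m}\bigr)
\]
converges for $a>1$ and diverges for $0<a<1$. The two Borel--Cantelli lemmas give \eqref{e-log}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t-main}]
Take a real orthonormal eigenbasis of a Hodge Laplacian on $X$. Multiply its elements by a fixed function in $C_0^\infty(W)$ equal to $1$ on $K$, and rescale them to forms $\psi_i$ with $\norm{\psi_i}_{C^2}\leq1$. By Weyl's law and elliptic estimates, the scaling factors may be taken polynomial in $i$. So for some $s_0=s_0(n)$, each $\psi$ supported in $K$ has an expansion
\begin{equation}\label{e-exp}
\psi=\sum_{i\geq1}c_i\psi_i,\qquad|c_i|\lesssim i^{-3}\norm\psi_{C^{s_0}}.
\end{equation}
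Let $\rho_i=|\langle[Z_m],\psi_i\rangle-\E\langle[Z_m],\psi_i\rangle|$. By \eqref{e-mom} and \eqref{e-coup}, $\mathbb P(\rho_i>C\sqrt{V\log m})\lesssim m^{-3}$ uniformly in $i$, if $C$ is large. By Markov's inequality, $\mathbb P(\sum_{i>m}i^{-3}\rho_i>\sqrt V)\lesssim m^{-2}$. So almost surely $\sum_ii^{-3}\rho_i\lesssim\sqrt{V\log m}$ for all large $m$. Together with \eqref{e-exp} and \eqref{e-mean}, this proves \eqref{e-main}.

Finally, by Theorem~\ref{t-ens} and $p\leq n$,
\[
\Bigl(\frac m{\bar\lambda}\Bigr)^p\Bigl(\varrho+\sqrt{\frac{\log m}N}\Bigr)\lesssim m^{\frac n{n+2}-\frac n{n+1}}\sqrt{\log m}\to0.
\]
The convergence statements follow by exhausting $W$, or $X_{\rm reg}$, by compact sets.
\end{proof}

\begin{proof}[\bf Proof of Corollaries~\ref{c-HS} and \ref{c-B}]
For $A_m(X)$, the whole of $X$ is admissible, $N\asymp m^n$ and $\varrho\asymp1/m$. The asymptotics of $d_\ell$ give $\bar\lambda=\alpha m\sum k_i^{n+1}/\sum k_i^n+O(1)$. If the action is not free, then $t\geq2$ and $\sigma\asymp\Delta\asymp m$. For $n\leq2$ we then have $m^{p-1}=o(\sqrt{V\log m})$, so \eqref{e-log} gives the last assertion of Corollary~\ref{c-HS}.

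For Corollary~\ref{c-B}, use Theorem~\ref{t-ens}(d), and note that $\bar\lambda=c_\chi m+O(1)$ by \eqref{e-bv}. Suppose that $X=\partial M$. Let $d\eta$ be the Euclidean K\"ahler form, with $\eta$ real, and put $k=n+1-p$. By the theorems of Wirtinger and Stokes, the volume in question is $\langle[Z_m],\psi\rangle$ with $\psi=\eta\wedge(d\eta)^{k-1}/k!$. Moreover $2\pi k!\int_X\omega^p\wedge\psi=\int_X\xi\wedge\omega^{p-1}\wedge(d\eta)^k>0$.
\end{proof}

\begin{remark}\label{r-HS}
We deduce \cite[Theorem 1.1]{HS}, using its notation. Let $u=\sum u_\ell\in A_m(X)$, and let $v=\sum e^{-\ell\eta}u_\ell$ be its holomorphic extension to $X\times\R$. Let $Z^\eta\subset X$ be the zero set of $v(\cdot,\eta)$. By slicing,
\[
\Bigl\langle[v=0],f\wedge\omega_0\wedge\frac1{\varepsilon_m}\chi\Bigl(\frac\eta{\varepsilon_m}\Bigr)d\eta\Bigr\rangle=\int\chi(\eta)\langle[Z^{\varepsilon_m\eta}],f\wedge\omega_0\rangle\,d\eta.
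\]
If $m\varepsilon_m\to0$, each slice comes, up to a scalar factor, from an ensemble of type (A) with mean frequency $\bar\lambda+O(m^2\varepsilon_m)$. Divide by $m$. By \eqref{e-mean}, the expectation tends to the limit in \cite{HS}. By \eqref{e-mom} and Minkowski's inequality, the fluctuation is $O(m^{-n/2})$ in $L^4$. The Borel--Cantelli lemma and \eqref{e-exp} give almost sure convergence for all $f$ at once.
\end{remark}

It remains to show that the speed $1/m$ cannot be improved. The function $b_0$ in \eqref{e-hhl} is a constant multiple of $\xi\wedge\omega^n/dv$ (see \cite{HHL}), so the hypothesis below excludes only the multiples of one volume form.

\begin{proposition}\label{p-bias}
In case (A), suppose that $\Lambda_m\subset[cm,m]$ with $c>0$ and that $b_0$ is not constant. Then for some $\psi$ with compact support in $X_{\rm reg}$, the left-hand side of \eqref{e-mean} is not $o(m^{p-1})$.
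\end{proposition}

\begin{proof}
By \eqref{e-hhl} and \eqref{e-beta}, the $S^1$ invariant forms $\beta-\bar\lambda\xi$ are bounded in $C^\infty_{\rm loc}(X_{\rm reg})$. A subsequence converges to $\eta=\gamma_\infty\xi+d^cg_\infty$, where $g_\infty=\frac12\log b_0$. If the assertion fails, \eqref{e-tele} gives $d\eta\wedge(d\xi)^{p-1}=0$. Contracting with $T$ gives $d\gamma_\infty\wedge(d\xi)^{p-1}=0$. So $\gamma_\infty$ is constant on the connected set $X_{\rm reg}$. By continuity,
\[
\gamma_\infty(d\xi)^n+dd^cg_\infty\wedge(d\xi)^{n-1}=0\quad\text{on }X.
\]
Integrating against $\xi$ gives $\gamma_\infty=0$. Integrating against $g_\infty\xi$ then gives $\int\xi\wedge dg_\infty\wedge d^cg_\infty\wedge(d\xi)^{n-1}=0$. So $b_0$ is constant, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGLS} M. Ancona, L. Gass, T. Letendre and M. Stecconi, \emph{Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems}, arXiv:2501.10226.

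\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.

\bibitem{BGr} R. Beals and P. Greiner, \emph{Calculus on Heisenberg manifolds}, Ann. of Math. Stud. 119, 1988.

\bibitem{BG} L. Boutet de Monvel and V. Guillemin, \emph{The spectral theory of Toeplitz operators}, Ann. of Math. Stud. 99, 1981.

\bibitem{BS} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque 34--35 (1976).

\bibitem{BF} J. Buckley and N. Feldheim, \emph{The winding of stationary Gaussian processes}, Probab. Theory Related Fields 172 (2018).

\bibitem{Ch} S. Chatterjee, \emph{Fluctuations of eigenvalues and second order Poincar\'e inequalities}, Probab. Theory Related Fields 143 (2009).

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Distribution des valeurs de transformations m\'eromorphes et applications}, Comment. Math. Helv. 81 (2006).

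\bibitem{Guo} B. Guo, \emph{Central limit theorems for common zeros via Bergman kernels}, arXiv:2603.04588.

\bibitem{HHL} H. Herrmann, C.-Y. Hsiao and X. Li, \emph{Szeg\H{o} kernel expansion and equivariant embedding of CR manifolds with circle action}, Ann. Global Anal. Geom. 52 (2017).

\bibitem{HHMS1} H. Herrmann, C.-Y. Hsiao, G. Marinescu and W.-C. Shen, \emph{Semi-classical spectral asymptotics of Toeplitz operators on CR manifolds}, arXiv:2303.17319.

\bibitem{HHMS2} H. Herrmann, C.-Y. Hsiao, G. Marinescu and W.-C. Shen, \emph{Induced Fubini-Study metrics on strictly pseudoconvex CR manifolds and zeros of random CR functions}, arXiv:2401.09143.

\bibitem{Ho} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968).

\bibitem{HS} C.-Y. Hsiao and G. Shao, \emph{Equidistribution theorems on strongly pseudoconvex domains}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1708.01094.

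\bibitem{MQ} V. Mathai and D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology 25 (1986).

\bibitem{Ni} L. I. Nicolaescu, \emph{A stochastic Gauss-Bonnet-Chern formula}, arXiv:1408.5746.

\bibitem{Pi} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, 1986.

\bibitem{Po} R. Ponge, \emph{Heisenberg calculus and spectral theory of hypoelliptic operators on Heisenberg manifolds}, Mem. Amer. Math. Soc. 194 (2008).

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.

\bibitem{SZ1} B. Shiffman and S. Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. 200 (1999).

\bibitem{SZ2} B. Shiffman and S. Zelditch, \emph{Number variance of random zeros on complex manifolds}, Geom. Funct. Anal. 18 (2008).

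\bibitem{ST} M. Sodin and B. Tsirelson, \emph{Random complex zeroes, I. Asymptotic normality}, Israel J. Math. 144 (2004).

\bibitem{Yo} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987).

\end{thebibliography}

\end{document}
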